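\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{Cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Z}{{\mathbf Z}}
\newcommand{\Q}{{\mathbf Q}}
\newcommand{\R}{{\mathbf R}}
\newcommand{\C}{{\mathbf C}}
\newcommand{\z}{\zeta}
\newcommand{\g}{\gamma}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lambda}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\artanh}{artanh}

\begin{document}

\title[Zagier's Evaluation on Every Branch]{Zagier's Evaluation on Every
Branch, and Its Converse}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Multiple zeta values, multiple polylogarithms, monodromy,
cyclic insertion.}

\begin{abstract}
Borwein, Bradley, Broadhurst and Lison\v ek proved Zagier's conjecture
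$\z(\{3,1\}^n)=2\pi^{4n}/(4n+2)!$ by evaluating a multiple polylogarithm at
$x=1$. We extend this evaluation, and its two-parameter generalization, to
every branch of the polylogarithm, and we prove an unconditional converse.
The multiple polylogarithms whose values at $1$ are rational multiples of
$\pi^{\mathrm{weight}}$ on every branch form exactly three families, and
every other one takes a non-real value. These are the three families that
are conjectured to be exhaustive on the principal branch alone. We also
prove the motivic form of that conjecture for periodic families whose period
has coprime weight and depth.
\end{abstract}

\maketitle

\section{Introduction}

Let $\vec s=(s_1,\dots,s_k)$ be a string of positive integers with
$s_1\ge2$. It has \emph{depth} $k$ and \emph{weight} $N=s_1+\dots+s_k$. The
multiple zeta value $\z(\vec s)$ is the value at $x=1$ of the multiple
polylogarithm
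\[
  L(\vec s;x):=\sum_{n_1>\dots>n_k>0}\frac{x^{n_1}}{n_1^{s_1}\cdots n_k^{s_k}}.
\]
Write $\{U\}^n$ for $n$ copies of $U$. Borwein, Bradley, Broadhurst and
Lison\v ek \cite{BBBL} factored the generating function of $L(\{3,1\}^n;x)$
into two hypergeometric functions. This proved Zagier's conjecture, which is
the case $m=0$ of
\begin{equation}\label{two}
  \z(\{2\}^m,\{3,\{2\}^m,1,\{2\}^m\}^n)=\frac{\pi^N}{(2n+1)\,(N+1)!}.
\end{equation}
Formula (\ref{two}) was conjectured in \cite{BBB}, and the more general cyclic
insertion formula in \cite{BBBLc}. Bowman and Bradley \cite{BB} proved an
averaged version, and Charlton \cite{Ch1} proved (\ref{two}) up to a rational
factor. Both conjectures were settled by the block shuffle identities of
Hirose and Sato \cite{HS}.

Three families of strings are therefore known to satisfy
$\z(\vec s)\in\Q\pi^N$:
\begin{equation}\label{list}
  \{2m\}^n,\qquad \{2,\{1\}^{2m-2}\}^n,\qquad
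  (\{2\}^m,\{3,\{2\}^m,1,\{2\}^m\}^n).
\end{equation}
The second is dual to the first. On the evidence of tables up to weight $22$,
Hirose and Sato \cite[\S1]{HS} suggest that there are no others. In weight
$3$ this already asks for the irrationality of $\z(3)/\pi^3$.

The function $L(\vec s;x)$ is multivalued. Its continuation along any path
$\g$ from $0$ to $1$ in $\C\setminus\{0,1\}$ has a finite limit, which we
call $\z_\g(\vec s)$. Once these values are admitted, the question can be
answered completely.

\begin{theorem}\label{main}
For a string $\vec s$ of weight $N$, the following are equivalent:
\begin{enumerate}
\item[(i)] $\vec s$ belongs to one of the three families \eqref{list};
\item[(ii)] $\z_\g(\vec s)\in\Q\pi^N$ for every path $\g$;
\item[(iii)] $\z_\g(\vec s)$ is real for every path $\g$;
\item[(iv)] $\z_\g(\vec s)$ is real for the $O(N^2)$ paths \eqref{test}.
\end{enumerate}
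\end{theorem}

No transcendence conjecture is assumed. For Zagier's family and its
generalization we also find the rational numbers in (ii), by a formula of
which (\ref{two}) is the simplest case (Theorem~\ref{eval}). For instance,
a path that goes once around $1$ and then once around $0$ gives
\[
  \z_\g(3,1)=\frac{1201}{360}\,\pi^4 .
\]
The formula covers every symmetric sum of insertions of $2$'s into
$\{3,1\}^n$, and no other sum of such insertions is real on every branch
(Theorem~\ref{sums}).

Section~\ref{S3} proves the evaluation, and Sections~\ref{S4} and~\ref{S5}
prove the converse. In Section~\ref{S6} we return to the principal branch.
There our result is partial: it is motivic, and it concerns periodic strings.

\section{Definitions}\label{S2}

\subsection{Words and Paths}
For a word $U=a_1\cdots a_N$ in the letters $0$ and $1$, let $I_\g(U)$ be the
iterated integral of $dx/(x-a_1),\dots,dx/(x-a_N)$ along $\g$. The first form
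is taken nearest the start of the path, and we use the usual tangential base
points. Then
\[
  \z_\g(\vec s)=(-1)^kI_\g(W(\vec s)),\qquad
  W(\vec s):=10^{s_k-1}\cdots10^{s_1-1}.
\]
A word that begins with $1$ and ends with $0$ is \emph{admissible}. The
\emph{dual} of a word is obtained by reversing it and exchanging $0$ and $1$.

If $F$ is a series in noncommuting variables $e_0,e_1$, we write
$\langle U,F\rangle$ or $F(U)$ for its coefficient of $e_{a_1}\cdots e_{a_N}$.
Let $\Phi_\g$ be the series with coefficients $I_\g(U)$. Paths are composed
from left to right, so that $\Phi_{\g\g'}=\Phi_\g\Phi_{\g'}$. Let $\g_0$ be
the straight path and put $\Phi:=\Phi_{\g_0}$. The substitution $x\mapsto1-x$
gives $\Phi(e_1,e_0)=\Phi^{-1}$.

Let $\alpha$ be a small positive loop around $0$. Let $\beta$ follow $\g_0$,
turn positively around $1$, and return. Every path is homotopic to
$f(\alpha,\beta)\g_0$ for a unique element $f$ of the free group. Put
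\[
  M_\g:=f(\exp e_0,\exp e_1),\qquad E_\g:=M_\g(2\pi ie_0,2\pi ie_1).
\]
Since $\Phi_\alpha=\exp(2\pi ie_0)$ and
$\Phi_\beta=\Phi\exp(2\pi ie_1)\Phi^{-1}$, we have
\begin{equation}\label{ihara}
  \Phi_\g=\Phi\circ E_\g,\qquad\text{where}\quad
  g\circ F:=F(e_0,ge_1g^{-1})\,g
\end{equation}
is Ihara's associative product. The paths in Theorem~\ref{main}(iv) are
\begin{equation}\label{test}
  (\alpha\beta)^j\alpha^e(\alpha\beta)^k\g_0,\qquad
  e\in\{0,1\},\quad 0\le j,k\le N.
\end{equation}

\subsection{Blocks}
Following Charlton \cite{Ch2}, cut a word between every two equal adjacent
letters, and call the pieces \emph{blocks}. We write $U=[l_1,\dots,l_d]$ if
the blocks of the extended word $0U1$ have lengths $l_1,\dots,l_d$. The
extended word has different end letters, so an odd number of the $l_j$ are
even.

For nonnegative integers $\vec m=(m_0,\dots,m_{2n})$ put
\[
  Z_\g(\vec m):=\z_\g(\{2\}^{m_0},3,\{2\}^{m_1},1,\{2\}^{m_2},\dots,
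  3,\{2\}^{m_{2n-1}},1,\{2\}^{m_{2n}}),
\]
with $Z_\g(0)=1$. The weight is $N=4n+2\sum m_j$, and
\begin{equation}\label{Zword}
  Z_\g(\vec m)=i^NI_\g(W_{\vec m}),\qquad
  W_{\vec m}:=[2m_{2n}+2,\dots,2m_0+2].
\end{equation}

\section{Evaluations on Every Branch}\label{S3}

Let $t_0,t_1,\dots$ be commuting indeterminates. Define polynomials $\nu_j$
and power series $T_m$ in these indeterminates, with rational coefficients, by
\begin{gather}
  \artanh\Big(\sum_{m\ge0}t_mx^{m+1}\Big)=\sum_{j\ge1}\nu_jx^j,\nonumber\\
  \artanh\bigg(\frac{1+z^2}{1-z^2}\sum_{m\ge0}T_m
     \Big(\frac{2z}{1-z^2}\Big)^{2m+1}\bigg)
  =2\sum_{j\ge1}\frac{\nu_j}{(2j-1)!}\sum_{k\ge1\text{ odd}}k^{2j-1}z^k.
  \label{Tdef}
\end{gather}

\begin{theorem}\label{eval}
For every path $\g$,
\begin{equation}\label{evalf}
  \sum_{\vec m}\frac{Z_\g(\vec m)}{\pi^N}\,t_{m_0}\cdots t_{m_{2n}}
  =\sum_{\vec m}2^N\langle W_{\vec m},M_\g\rangle\,T_{m_0}\cdots T_{m_{2n}},
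\end{equation}
where $\vec m$ runs over all tuples of odd length, and $N$ is the
corresponding weight.
\end{theorem}

The sum on the right is finite. Indeed, the words occurring in $M_\g$ have
boundedly many runs of equal letters, while the runs of $W_{\vec m}$ have
length at most $2$.

\begin{proof}
We may assume that $t_m=0$ for $2m\ge J$, where $J$ is arbitrary. Put
$\mu_{2m}:=t_m/(\pi i)^{2m+2}$ and $\mu_{2m+1}:=0$. On the free module over
$\C[[t_0,t_1,\dots]]$ with basis $u_0,\dots,u_J,u_0',\dots,u_J'$, let $\theta$
exchange $u_j$ and $u_j'$, and define
\[
  Au_j'=u_{j+1},\quad Au_{j+1}=\mu_ju_0\quad(0\le j<J),\qquad Au_0=Au_J'=0.
\]
Let $v:=u_0$, and let $\ell$ be the linear form with $\ell u_j=0$ and
$\ell u_j'=\mu_j$. Then $\theta A$ is nilpotent, and
\[
  A^2=v\ell,\qquad Av=0,\qquad \ell A=0,\qquad \ell v=0,\qquad
  \ell(\theta A)^j\theta v=\mu_j .
\]
Put $B:=\theta A\theta$. Modulo the $t_m$, both $A$ and $B$ raise the index of
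a basis vector, so every power series in $A$ and $B$ converges.

For any involution $\vartheta$ put
$\mu_j^\vartheta:=\ell(\vartheta A)^j\vartheta v$, and
$\mu_{-1}^\vartheta:=0$. Replacing each $A^2$ by $v\ell$ shows that, for any
series $F$,
\begin{equation}\label{cut}
  \ell\,F(A,\vartheta A\vartheta)\,\vartheta v
  =\sum_{U=[l_1,\dots,l_d]}F(U)\,
   \mu^\vartheta_{l_1-2}\cdots\mu^\vartheta_{l_d-2}.
\end{equation}
From now on $\Phi$ stands for $\Phi(A,B)$. Since $\theta\Phi\theta=\Phi^{-1}$,
the matrix $\theta':=\Phi\theta=\Phi^{1/2}\theta\Phi^{-1/2}$ is an involution
of trace zero, and $\theta'A\theta'=\Phi B\Phi^{-1}$. Thus (\ref{ihara}) gives
\begin{equation}\label{both}
  \ell\,\Phi_\g(A,B)\,\theta v=\ell\,E_\g(A,\theta'A\theta')\,\theta'v .
\end{equation}
We shall show that $\mu_j^{\theta'}=0$ for odd $j$ and that
$\mu_{2m}^{\theta'}=T_m/(\pi i)^{2m+2}$. By (\ref{Zword}) and (\ref{cut}),
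equation (\ref{both}) multiplied by $(\pi i)^2$ is then (\ref{evalf}).

For a formal monomial $X$ in $A$ and $\theta$, let $X^*$ be the reversed
monomial with $A$ replaced by $-A$. Then
\[
  \ell X^*v=\ell Xv,\qquad \tr X^*=\tr X .
\]
The first equality follows on cutting at each $A^2$, because $\mu_j=0$ for odd
$j$. For the second, $X$ reduces cyclically to $1$, $\theta$, $A$,
$(\theta A)^j$ or $A^2Y$; here $A$ and $\theta A$ are nilpotent, and
$\tr A^2Y=\ell Yv$. Since $\Phi$ is group-like, $\Phi^*=\Phi^{-1}$, and so
$\theta'^*=\theta'$. Hence $\mu_j^\vartheta$ and $\tr(\vartheta A)^j$ vanish
for odd $j$ when $\vartheta$ is $\theta$ or $\theta'$. In particular
$\det(1-\eta\vartheta A)$ is even in $\eta$.

Multiplying on the right by $(1-\xi A)^{-1}$, which has determinant $1$, we get
\begin{align*}
  \det(1-(\xi+\eta\vartheta)A)
  &=\det(1-\eta\vartheta A-\xi\eta\,\vartheta v\ell)\\
  &=\det(1-\eta\vartheta A)\Big(1-\xi\sum_j\mu_j^\vartheta\eta^{j+1}\Big).
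\end{align*}
For both involutions, therefore,
\begin{equation}\label{det}
  \frac12\log\frac{\det(1-(\xi-\eta\vartheta)A)}{\det(1-(\xi+\eta\vartheta)A)}
  =\artanh\Big(\xi\sum_m\mu_{2m}^\vartheta\eta^{2m+1}\Big).
\end{equation}

The matrix $C:=A+B$ commutes with $\theta$. It is twice the block diagonal
part of $A$ with respect to the eigenspaces of $\theta$, so
$\tr\theta C^j=\tr((1+\theta)A)^j-\tr((1-\theta)A)^j$. Taking
$\vartheta=\theta$ and $\xi=\eta=\pi ix$ in (\ref{det}) now gives
\begin{equation}\label{trC}
  (\pi i)^{2j}\tr\theta C^{2j}=4j\nu_j,\qquad \tr\theta C^{2j-1}=0 .
\end{equation}

Let $\kappa$ be a path in the upper half plane from $0$ to $\frac12+iR$, and
let $\kappa'$ be its image under $x\mapsto1-x$. Let $\omega$ be the positive
semicircle from $\frac12+iR$ to $\frac12-iR$. Then $\alpha\g_0$ is homotopic
to $\kappa\,\omega\,\kappa'^{-1}$, and so
$e^{2\pi iA}\theta'=\Phi_\kappa(\Phi_\omega\theta)\Phi_\kappa^{-1}$. As
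$R\to\infty$ we have $\Phi_\omega\to e^{\pi iC}$. For odd $k$, (\ref{trC})
therefore gives
\begin{equation}\label{hex}
  \tr(\theta'e^{2\pi iA})^k=\tr\theta e^{k\pi iC}
  =2\sum_{j\ge1}\frac{k^{2j}\nu_j}{(2j-1)!}.
\end{equation}
Finally, $A^3=0$ implies $e^{2\pi iA}=(1+\pi iA)(1-\pi iA)^{-1}$. Hence
\[
  \det(1-z\theta'e^{2\pi iA})=\det(1-z\theta')\det(1-(\xi+\eta\theta')A),
\]
where $\xi=\pi i(1+z^2)/(1-z^2)$ and $\eta=2\pi iz/(1-z^2)$. The factor
$\det(1-z\theta')$ is even in $z$. With these values of $\xi$ and $\eta$, the
left side of (\ref{det}) is thus
$\sum_{k\text{ odd}}z^k\tr(\theta'e^{2\pi iA})^k/k$. By (\ref{hex}), the
series $(\pi i)^{2m+2}\mu_{2m}^{\theta'}$ satisfy (\ref{Tdef}), as required.
\end{proof}

\begin{Cor}\label{sym}
For every path $\g$, the sum of $Z_\g$ over the rearrangements of a given
$\vec m$ lies in $\Q\pi^N$. In particular, $Z_\g(m,\dots,m)\in\Q\pi^N$.
\end{Cor}

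\begin{example}
Put $t_m=t$, and set the other indeterminates equal to zero. Then
\[
  T_0=f(t):=\sum_{n\ge0}\frac{t^{2n+1}}{(2n+1)\,(N+1)!},\qquad
  N+2=(2m+2)(2n+1).
\]
For the straight path $M_\g=1$, so the right side of (\ref{evalf}) is $T_0$.
This is (\ref{two}). For $\g=\beta\alpha\g_0$ the right side is
$T_0+4T_1+4T_0^3$, and we obtain
\[
  \sum_{n\ge0}\z_\g(\{2\}^m,\{3,\{2\}^m,1,\{2\}^m\}^n)\frac{t^{2n+1}}{\pi^N}
  =\tfrac13f(9^{m+1}t)-2f(t)+\tfrac83f(t)^3 .
\]
The value quoted in the introduction is the case $m=0$, $n=1$.
\end{example}

\begin{remark}
For the straight path, Corollary~\ref{sym} is due to Charlton \cite{Ch1}. His
cancellation argument, combined with Lemma~\ref{crit} below, would also give
rationality on the other branches, though not the values. Equation
(\ref{hex}) is a form of Drinfeld's hexagon relation. Other paths, and loops
twisted by $x\mapsto1-x$, are used by Hirose and Sato \cite{HS2} to produce
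linear relations.
\end{remark}

\section{A Criterion for Reality}\label{S4}

\subsection{The Motivic Derivations}
We use the following results of Deligne and Goncharov \cite[\S5]{DG}, in the
form given by Brown \cite[\S2]{Br}. There is a prounipotent group $G$ over
$\Q$, consisting of group-like series under the product $\circ$. Its graded
Lie algebra is generated by one Lie polynomial $\sigma_r$ of each odd degree
$r\ge3$. The coefficients of $\sigma_r$ satisfy all the relations that hold
among motivic iterated integrals modulo products, and we may normalize by
$\sigma_r(10^{r-1})=1$. Moreover,
\begin{equation}\label{split}
  \Phi=g\circ\tau,\qquad g\in G(\R),
\end{equation}
where $\tau$ has terms of even degree only, and its coefficients in degree
$2j$ lie in $\Q\pi^{2j}$.

Write $g^*$ for the transpose of the linear map $F\mapsto g\circ F$. Let
$W=a_1\cdots a_N$, and put $a_0=0$ and $a_{N+1}=1$. The infinitesimal action
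of an element $\psi$ of degree $r$ is
\begin{equation}\label{der}
  \partial_\psi W=\sum_{i=0}^{N-r}
  (a_{i+r+1}-a_i)\,\psi(a_{i+1}\cdots a_{i+r})\,W_i,
\end{equation}
where $W_i:=a_1\cdots a_i\,a_{i+r+1}\cdots a_N$. Put
$\partial_r:=\partial_{\sigma_r}$. In this case we call $a_i\cdots a_{i+r+1}$
the $i$th \emph{window}, and the coefficient $\eps_i$ of $W_i$ its
\emph{value}.

With $q:=N-r$ and $S_t:=\sum_{i<t}\eps_i$, summation by parts gives
\[
  \partial_rW=S_{q+1}W_q+\sum_{t=1}^qS_t\,(W_{t-1}-W_t).
\]
The words $W_{t-1}$ and $W_t$ agree except in position $t$, where their
letters are $a_{t+r}$ and $a_t$. Consequently the following are equivalent:
\begin{enumerate}
\item[(a)] $\partial_rW=0$, as a formal combination of words;
\item[(b)] the coefficients of $\partial_rW$ sum to zero, and for each $t$ so
do the coefficients of the words whose $t$th letter is $0$;
\item[(c)] $S_{q+1}=0$, and $S_t=0$ whenever $a_t\ne a_{t+r}$.
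\end{enumerate}

\subsection{The Criterion}

\begin{lemma}\label{crit}
Let $X$ be a rational combination of words of even length $N$. If
$\partial_rX=0$ for all $r$, then $I_\g(X)\in\Q\pi^N$ for every $\g$.
Otherwise $I_\g(X)\notin\R$ for some $\g$. If $X$ is a single word, this $\g$
may be chosen among the paths \eqref{test}.
\end{lemma}

\begin{proof}
By (\ref{ihara}) and (\ref{split}),
\[
  I_\g(X)=\langle X,\tau\circ E_\g\rangle+\langle\tau^*(g^*X-X),E_\g\rangle .
\]
The first term lies in $\Q\pi^N$. If every $\partial_r$ annihilates $X$, then
$g^*X=X$ and the second term vanishes.

Otherwise let $r$ be least with $\partial_rX\ne0$, and put $q=N-r$. All
brackets of degree at most $r$ annihilate $X$. The coefficient of $\sigma_r$
in the logarithm of $g$ is $-\z(r)$: compare the coefficients of $10^{r-1}$ in
(\ref{split}), noting that every word in a bracket contains at least two
$1$'s. Hence $\tau^*(g^*X-X)$ is $-\z(r)\partial_rX$ plus a real combination
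of shorter words. As $q$ is odd,
\begin{equation}\label{im}
  \operatorname{Im}I_\g(X)=\langle c\,\partial_rX+Y,M_\g\rangle ,
\end{equation}
where $c\ne0$, the words in $Y$ have length less than $q$, and neither $c$ nor
$Y$ depends on $\g$.

Let $b_1\cdots b_q$ be a word occurring in $\partial_rX$. The product
$(\exp e_{b_1}-1)\cdots(\exp e_{b_q}-1)$ is an integer combination of series
$M_\g$, and it equals $e_{b_1}\cdots e_{b_q}$ plus longer words. So (\ref{im})
is nonzero for some $\g$.

Now let $X=W$ be a word, and suppose that (\ref{im}) vanishes on the paths
(\ref{test}). Put $\Lambda:=\log(\exp e_0\exp e_1)=e_0+e_1+\cdots$. The
pairings of $c\,\partial_rW+Y$ with
\[
  e^{j\Lambda}\qquad\text{and}\qquad e^{j\Lambda}(\exp e_0-1)e^{k\Lambda}
\]
are polynomials in $j,k$ of degree at most $q$, so they vanish identically. Up
to nonzero factors, the coefficient of $j^q$ in the first and that of
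$j^{t-1}k^{q-t}$ in the second are the sums in (b). Thus $\partial_rW=0$, a
contradiction.
\end{proof}

\section{The Converse}\label{S5}

No closed formula for all the coefficients of $\sigma_r$ will be needed.
The operator $\partial_3$ restricts the shape of a word so much that only two
known families of coefficients enter afterwards. The formulae for these
families go back to Brown \cite{Br,Br2}; see also Keilthy \cite{Ke}.

\subsection{Values of Windows}
Since $\sigma_r$ is a Lie polynomial of odd degree, reversing a window changes
the sign of its value. By duality, exchanging $0$ and $1$ then preserves the
value. In particular, $\partial_r$ annihilates a word if and only if it
annihilates the dual word. The Lie property also gives $\sigma_r(0^r)=0$ and
\begin{equation}\label{bdef}
  \sigma_r(0^{x-1}10^{r-x})=b_r(x):=(-1)^{x-1}\binom{r-1}{x-1}.
\end{equation}
Put
\[
  c_r(x):=2\binom{r-1}{x-1}\cdot
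  \begin{cases}1,&x\text{ odd},\\ 1-2^{1-r},&x\text{ even}.\end{cases}
\]
Both $b_r$ and $c_r$ vanish outside $1\le x\le r$, and are invariant under
$x\mapsto r+1-x$.

A window with an odd number of blocks has equal end letters, so its value is
zero. A window with two blocks, of lengths $x$ and $r+2-x$, has value
\begin{equation}\label{zag}
  c_r(x-1)-c_r(x).
\end{equation}
For odd $x\ge3$ this is Zagier's evaluation \cite{Za} of
$\z(2,\dots,2,3,2,\dots,2)$, which is motivic by \cite[\S4]{Br}. With
$r=2a+2b+3$, it reads modulo products
\[
  \sigma_r\big((10)^a100(10)^b\big)
  =2(1-2^{1-r})\binom{r-1}{2b+1}-2\binom{r-1}{2a+2}.
\]
For $x=1$ the value is $\sigma_r(0(10)^{(r-1)/2})=-2$, by \cite[\S3]{Br}. The
case of even $x$ follows by reversal.

For a sequence $\vec x=(x_1,\dots,x_d)$ and $1\le i<d$, let $\vec x^{\,(i)}$
be obtained by replacing $x_i,x_{i+1}$ with the single entry $x_i+x_{i+1}-r$.

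\begin{lemma}\label{merge}
{\rm(1)} The windows with two blocks contribute to $\partial_r[\vec x\,]$ the
sum
\[
  \sum_{i<d}\big(c_r(x_{i+1})-c_r(x_i)\big)\,[\vec x^{\,(i)}].
\]
If $r<2\min x_i$, this is the whole of $\partial_r[\vec x\,]$.

{\rm(2)} Put $V(\vec x):=10^{x_1-1}\cdots10^{x_d-1}$, where $d\ge2$ and all
$x_i\ge2$. If $r<2\min x_i$, then
\[
  \partial_rV(\vec x)=\sum_{i<d}(y_{i+1}-y_i)\,V(\vec x^{\,(i)}),
\]
where $y_i=b_r(x_i)$, except that $y_1=0$ if $x_1=r$.

In both sums, terms with $x_i+x_{i+1}\le r+1$ are omitted. If
$r<2\min x_i$, their coefficients vanish anyway.
\end{lemma}

\begin{proof}
(1) All windows meeting exactly the blocks $i$ and $i+1$ leave the word
$[\vec x^{\,(i)}]$. The sum of (\ref{zag}) over
$\max(1,r+2-x_{i+1})\le x\le\min(x_i,r+1)$ telescopes to the stated
coefficient. A window meeting four blocks has at least $2\min x_i+2$ letters.

(2) A window with different end letters and two interior $1$'s also has at
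least $2\min x_i+2$ letters. So only windows with one interior $1$ contribute.
By (\ref{bdef}), the window $10^{x_i-1}10\cdots0$ has value $-b_r(x_i)$, and
the window $0\cdots010^{x_{i+1}-1}1$ has value $b_r(x_{i+1})$. Both leave
$V(\vec x^{\,(i)})$. The only other contribution comes from the window that
starts at $a_0$, when $x_1=r$. It has value $1$ and leaves
$V(\vec x^{\,(1)})$.
\end{proof}

For $i<j$ we have $\vec x^{\,(i)}=\vec x^{\,(j)}$ exactly when
$x_{i+1}=\dots=x_j=r$. Collecting equal terms shows that, for any numbers
$y_i$,
\begin{equation}\label{equal}
  \sum_{i<d}(y_{i+1}-y_i)\,\vec x^{\,(i)}=0\quad\Longrightarrow\quad
  y_1=y_d,\ \text{ and }\ y_i=y_d\text{ whenever }x_i\ne r .
\end{equation}

\subsection{Proof of Theorem~\ref{main}}
The implications (ii)$\Rightarrow$(iii)$\Rightarrow$(iv) are trivial.

\smallskip
(i)$\Rightarrow$(ii). The third family is covered by Corollary~\ref{sym}. By
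Lemma~\ref{crit} and duality, it remains to check that each $\partial_r$
annihilates $(10^{2m-1})^n$. The windows with different end letters are
$(10^{2m-1})^j10^b$ and their reversals, where $1\le b<2m$. None starts at
$a_0$, since its length would then be even. Pair the window that starts at the
$i$th $1$ with the reversed window that starts in the $i$th run of zeros.
Their values are opposite. They leave the same word, which has $n-j$ ones, and
whose $i$th run of zeros has length $2m-b$. So all terms cancel.

\smallskip
(iv)$\Rightarrow$(i). Let $W=W(\vec s)$. For $\g=(\alpha\beta)^j\g_0$,
equation (\ref{ihara}) shows that $I_\g(W)$ is a polynomial in $j$ with
leading term $(2\pi ij)^N/N!$. It is real for $j=0,\dots,N$, so $N$ is even.
By Lemma~\ref{crit}, $\partial_rW=0$ for every $r$. We may assume $N\ge4$.

First take $r=3$. Define a function $H$ on words of four letters: it is $1$ on
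the rotations of $0011$, it is $-2$ on $0101$ and $1010$, and it is $0$
otherwise. By (\ref{bdef}) and duality, $\sigma_3(u)=H(u1)-H(u0)$ for all
eight words $u$. Since $H$ is invariant under rotation,
\[
  S_t=H(a_t\cdots a_{t+3})-H(a_0\cdots a_3).
\]
By (c), all four-letter factors of $0W1$ with different end letters have the
same value of $H$. There are two cases.

\smallskip
\emph{Case 1: $0W1$ contains three equal consecutive letters.} Then it
contains $0001$ or $1110$, and hence none of $0011$, $1100$, $0101$, $1010$.
So the runs of $W$ have alternately length $1$ and length at least $2$. After
passing to the dual if necessary, $W=V(\vec x)$ with $l:=\min x_i\ge3$. If
$d=1$ we are done. Otherwise we apply Lemma~\ref{merge}(2) and (\ref{equal}).

Suppose that $l$ is odd. For $r=l$ we have $y_1=0$, so $y_d=0$ and $x_d>l$.
For $r=l+2$ we then have $y_d\le1$. But an entry equal to $l$ has
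$y_i=\binom{l+1}2>1$, which is a contradiction.

So $l$ is even. Since $b_{l+1}(l)\ne0$, the choice $r=l+1$ shows that every
entry is $l$ or $l+1$. Since $b_{l+3}(l)<0<b_{l+3}(l+1)$, the choice $r=l+3$
shows that every entry is $l$. Thus $\vec s$ is in the first or second family.

\smallskip
\emph{Case 2: $W=[\vec x\,]$ with $l:=\min x_i\ge2$.} We apply
Lemma~\ref{merge}(1) and (\ref{equal}).

Suppose that $l$ is odd. Some block has even length, and $c_l$ vanishes there.
So $r=l$ gives $c_l(x_d)=0$, that is, $x_d>l$. Then
$c_{l+2}(x_d)<2(l+1)<l(l+1)=c_{l+2}(l)$, which contradicts (\ref{equal}) for
$r=l+2$.

So $l$ is even. Since $c_{l+1}(l)>c_{l+1}(l+1)>0$, the choice $r=l+1$ shows
that every block has length $l$ or $l+1$, and that $x_1=x_d=l$. If $l\ge4$, we
may take $r=l+3$. Then
\[
  c_r(l)/c_r(l+1)=(1-2^{-l-2})\,l/3>1,
\]
so all blocks have length $l$.

Finally let $l=2$, and suppose that a block of length $3$ occurs. The number
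of blocks of length $2$ is odd, so one of them is interior. Hence two adjacent
interior blocks have different lengths. Up to reversal and exchange of
letters, some window for $r=5$, say the $i$th, is therefore $0011011$. By
(\ref{zag}), the value of this word is
\[
  \sigma_5(01101)=-\sigma_5(10010)=c_5(3)-c_5(2)=\tfrac92 .
\]
But $a_i\ne a_{i+5}$ and $a_{i+1}\ne a_{i+6}$, so (c) gives
$\eps_i=S_{i+1}-S_i=0$. This is a contradiction.

All blocks thus have the same even length, and $\vec s$ is in the third
family. \qed

\begin{Cor}
Let $N,K\ge2$. For all but at most $2^NNK^2$ of the $K^3$ paths
$\g=(\alpha\beta)^j\alpha^e(\alpha\beta)^k\g_0$ with $1\le j,e,k\le K$, the
following holds. A string $\vec s$ of weight at most $N$ belongs to
\eqref{list} if and only if $\z_\g(\vec s)$ is a rational multiple of a power
of $\pi$.
\end{Cor}

\begin{proof}
There are fewer than $2^N$ strings to consider. For each one outside
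(\ref{list}), $\operatorname{Im}\z_\g(\vec s)$ is a nonzero polynomial in
$j,e,k$ of degree at most $N$. It has at most $NK^2$ zeros in the cube.
\end{proof}

\subsection{Sums of Insertions}
On the principal branch, cyclic sums of $Z(\vec m)$ already lie in $\Q\pi^N$
\cite{HS}. When all branches are considered, the full symmetrization in
Corollary~\ref{sym} is necessary.

\begin{theorem}\label{sums}
A rational combination $\sum\kappa(\vec m)Z_\g(\vec m)$ of fixed weight is
real for every $\g$ if and only if $\kappa$ is invariant under rearrangement
of $\vec m$.
\end{theorem}

\begin{proof}
Sufficiency is Corollary~\ref{sym}. For necessity, regard $\kappa$ as a
function of the block lengths, and let $d$ be the largest number of blocks for
which it is not symmetric. Subtracting symmetric sums, we may assume that no
word has more than $d$ blocks. By Lemma~\ref{crit}, every $\partial_r$
annihilates the combination. The resulting words with $d-1$ blocks come only
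from Lemma~\ref{merge}(1), and the position of the unique odd block of
$[\vec x^{\,(i)}]$ determines $i$.

Fix $i$, the sum $s=x_i+x_{i+1}$, and the other lengths. For even $x$ put
\[
  \eta(x):=\kappa(\dots,s-x,x,\dots)-\kappa(\dots,x,s-x,\dots).
\]
Then $\sum_xc_r(x)\eta(x)=0$ for odd $r$ with $3\le r\le s-3$. Suppose that
$x$ is least with $\eta(x)\ne0$. Since $\eta(s-x)=-\eta(x)$, we have
$2\le x<s-x$, so $x\le s-4$. Taking $r=x+1$ gives $c_r(x)\eta(x)=0$, which is
false. Hence $\eta=0$, and $\kappa$ is symmetric on words with $d$ blocks
after all.
\end{proof}

\section{Periodic Strings on the Principal Branch}\label{S6}

Call a string \emph{motivically Eulerian} if its weight $N$ is even and its
motivic multiple zeta value \cite{Br} is a rational multiple of
$\z^{\mathfrak m}(2)^{N/2}$. This implies $\z(\vec s)\in\Q\pi^N$, and the
period conjecture predicts the reverse implication. Let $\mathcal R$ be the
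graded space of motivic relations among words. If $W$ is the word of a
motivically Eulerian string, then $\partial_rW\in\mathcal R$. More generally,
$g^*W-W\in\mathcal R\otimes K$ for every field $K\supset\Q$ and every
$g\in G(K)$.

\begin{theorem}\label{periodic}
Let $\vec s$ have weight $w$ and depth $k$, and suppose that $\{\vec s\}^n$ is
motivically Eulerian for all large $n$.
\begin{enumerate}
\item If $q$ is prime to $w$, then the numbers of $1$'s in any two factors of
length $q$ of the periodic word $\cdots W(\vec s)W(\vec s)\cdots$ differ by at
most one.
\item If $\gcd(w,k)=1$, then $\vec s$ is $(2m)$ or $(2,\{1\}^{2m-2})$.
\end{enumerate}
\end{theorem}

The proof deletes a long factor of prime length $p$. Reduction modulo $p$ then
gives an exact relation of bounded weight, which we contradict by estimating
its terms.

\subsection{Two Lemmas}
Deligne's $p$-adic multiple zeta values are given by a point
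$g_p\in G(\Q_p)$, through $g_p(W(\vec s))=(-1)^k\z_p(\vec s)$; here $s_1=1$ is
allowed. We need two facts about them, both stated in our normalization in
\cite[\S2.1]{Ro}. The first, due to Yasuda and to Chatzistamatiou \cite{Cha},
is that in weight $N$
\begin{equation}\label{int}
  \z_p(\vec s)\in\sum_{j\ge0}\frac{p^j}{(N+j)!}\,\Z_p .
\end{equation}
The second is Jarossay's formula
\begin{multline}\label{jar}
  \sum_{p>n_1>\dots>n_k>0}\ \prod_{j=1}^kn_j^{-s_j}
  =\sum_{i=0}^k\ \sum_{l_1,\dots,l_i\ge0}\
   \prod_{j=1}^i(-1)^{s_j}\binom{s_j+l_j-1}{l_j}p^{l_j}\\
  \times\z_p(s_i+l_i,\dots,s_1+l_1)\,\z_p(s_{i+1},\dots,s_k).
\end{multline}

\begin{lemma}\label{modp}
Let $p$ be an odd prime. The coefficients of $g_p$ in degree less than $p$ lie
in $\Z_p$. There is a unit $c$ such that $p\,g_p(u)\equiv c/e\pmod p$ for
every word $u$ of length $p$ with $e$ ones, $0<e<p$.
\end{lemma}

\begin{proof}
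By the shuffle product, the coefficient of a word beginning with $0$ is an
integer combination of coefficients of words beginning with $1$. So
(\ref{int}) gives the first claim. It also shows that
$\psi(u):=p\,g_p(u)\bmod p$ is defined on words of length $p$. This function
vanishes on nontrivial shuffle products, and is therefore invariant under
reversal.

In weight $p$, (\ref{int}) shows that all terms of (\ref{jar}) are integral,
except for $\z_p(s_1,\dots,s_k)$ and $-\z_p(s_k,\dots,s_1)$. Together with
reversal, this gives $\psi(1u)=\psi(u1)$. By duality $\psi(0u)=\psi(u0)$, so
$\psi$ is invariant under rotation.

Now shuffle a letter $b$ with a word $u$ of length $p-1$. We find that
$-\psi(bu)$ is the sum of $\psi$ over the $p-1$ insertions of $b$ into the
cyclic word $u$. Hence $\psi(bu)$ is unchanged when $u$ is rotated. The two
kinds of rotation generate the symmetric group, so $\psi$ takes a single value
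$\psi_e$ on the words with $e$ ones.

The sum formula is motivic, because it follows from the double shuffle
relations \cite{IKZ,So}. It gives
$(-1)^{e-1}\binom{p-2}{e-1}\psi_e=\psi_1$, that is, $e\psi_e=\psi_1$. Finally,
take $\vec s=(p-1)$ in (\ref{jar}). Since $\z_p(p-1)=0$, we get
$-1\equiv(p-1)p\,\z_p(p)\pmod p$, so $\psi_1\ne0$.
\end{proof}

For an admissible word $U$ put $\|U\|:=|I_{\g_0}(U)|$. Let $P_t$ be the number
of $1$'s among its first $t$ letters, and $Q_t$ the number of $0$'s among its
last $t$ letters.

\begin{lemma}\label{size}
{\rm(1)} If $u01v$ is admissible, then
$\|u01v\|-\|u10v\|\ge\|u100v\|+\|u110v\|$.

{\rm(2)} Fix $0<\rho<1$ and $D>0$. Uniformly over the admissible words of
length $q$ with $|P_t-\rho t|\le D$ for all $t$,
\[
  \|U\|\asymp\frac1{q!}\Big(\frac\pi{\sin\pi\rho}\Big)^q
  \prod_{t=1}^q\frac{\rho t}{P_t}\cdot\frac{(1-\rho)t}{Q_t}.
\]
\end{lemma}

\begin{proof}
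Put $y(x):=\log(x/(1-x))$. For $x<x'$,
\[
  \frac1{x(1-x')}-\frac1{(1-x)x'}=\frac{e^{y(x')-y(x)}-1}{(1-x)x'}
  \ge\frac1{(1-x)x'}\int_x^{x'}\Big(\frac1z+\frac1{1-z}\Big)dz .
\]
This proves (1).

For (2), put $\Omega:=\pi/\sin\pi\rho$, and change to the variable
$\phi\in(0,1)$ with $\Omega\,d\phi=x^{\rho-1}(1-x)^{-\rho}dx$. Then
\[
  \|U\|=\Omega^q\int_{\phi_1<\dots<\phi_q}
  \exp\Big(\sum_t(a_t-\rho)\,y(x_t)\Big)\,d\phi_1\cdots d\phi_q .
\]
Replace $y$ by $\rho^{-1}\log2\phi$ for $\phi\le\frac12$, and by
$-(1-\rho)^{-1}\log(2-2\phi)$ for $\phi\ge\frac12$. The difference has bounded
variation, and the partial sums of $a_t-\rho$ are bounded. By summation by
parts, the integrand changes by a bounded factor. Splitting the simplex at
$\frac12$, as in the H\"older convolution of \cite{BBBL}, we find that the new
integral is
\[
  \frac1{q!}\sum_{j=0}^q2^{-q}\binom qj
  \prod_{t\le j}\frac{\rho t}{P_t}\prod_{t\le q-j}\frac{(1-\rho)t}{Q_t}.
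\]
The $t$th factor of either product is $\exp O(1/t)$. Hence the terms with
$|j-q/2|>q/4$ are negligible. In the other terms, both products may be
extended to $t\le q$ at the cost of a bounded factor.
\end{proof}

By (1), moving $1$'s to the left in an admissible word strictly decreases
$\|U\|$.

\subsection{Proof of Theorem~\ref{periodic}}
The hypothesis forces $w$ to be even. Extend $W(\vec s)=a_1\cdots a_w$
periodically, so that $a_0=0$ and $a_1=1$. Put $\rho:=k/w$, and define a
periodic function $h$ by $h(0)=0$ and $h(t)-h(t-1)=a_t-\rho$. For $q$ prime to
$w$ put
\[
  \la_i:=h(i-q)-h(i)=q\rho-(a_{i-q+1}+\dots+a_i).
\]
This periodic walk depends only on $q\bmod w$. It has mean zero, its steps are
$0$ or $\pm1$, and its values are not integers. Part (1) asserts that it takes
at most two values.

\smallskip
\emph{An exact relation.} Let $p\equiv-q\pmod w$ be a large prime, and let
$W=a_1\cdots a_{p+q}$. The component of length $q$ of $p\,g_p^*W$ lies in
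$\mathcal R\otimes\Q_p$. By Lemma~\ref{modp}, its coefficients are integral,
and modulo $p$ only the linear terms (\ref{der}) remain. The factor
$a_{i+1}\cdots a_{i+p}$ has $p\rho+\la_i\equiv\la_i$ ones. So the component is
congruent to a unit times
\[
  R_q:=\sum_{i=0}^q\frac{a_{i+1-q}-a_i}{\la_i}\,W_i,\qquad
  W_i=a_1\cdots a_i\,a_{i+1-q}\cdots a_0 .
\]
This does not depend on $p$. An integral linear form that vanishes on
$\mathcal R$ thus takes a value on $R_q$ that is divisible by infinitely many
primes. Hence $R_q\in\mathcal R$, and $I_{\g_0}(R_q)=0$.

On a maximal interval $[i,j]\subset[0,q]$ on which the walk is constant, the
word $W_i$ is constant too, and the numerators add up to $a_{j+1-q}-a_i$.
Regard the walk as entering from below at time $0$ and leaving upward at time
$q$. Then this sum is $1$ if the walk passes upward through the level $\la_i$,
it is $-1$ if the walk passes downward, and it is $0$ if the walk turns back.
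Since $W_i$ has $q\rho-\la_i$ ones, we obtain
\begin{equation}\label{rel}
  \sum_\la\frac{(-1)^{q\rho-\la}}{\la}\,K_\la=0,\qquad
  K_\la:=\sum_{\text{down}}\|W_i\|-\sum_{\text{up}}\|W_i\|,
\end{equation}
where the last two sums run over the passes through the level $\la$.

\smallskip
\emph{The size of the terms.} Let $q\to\infty$ in its residue class. For the
word $W_i$ we have
\begin{align*}
  P_t-\rho t&=\begin{cases}h(t),&t\le i,\\ h(t-q)-\la_i,&t\ge i,\end{cases}\\
  Q_t-(1-\rho)t&=\begin{cases}h(-t),&t\le q-i,\\
     h(q-t)+\la_i,&t\ge q-i.\end{cases}
\end{align*}
Since $h$ is periodic, Lemma~\ref{size}(2) gives
\begin{equation}\label{est}
  \|W_i\|\asymp C_q\Big(\frac q{i+1}\Big)^{\la_i/\rho}
  \Big(\frac q{q-i+1}\Big)^{-\la_i/(1-\rho)},
\end{equation}
with $C_q>0$ independent of $i$. The lowest level, which is negative, can be
passed only at time $0$. The highest, which is positive, can be passed only at
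time $q$. So these two levels contribute $O(C_q)$ to (\ref{rel}).

Suppose that there is an intermediate level $\la$, and put
$\chi(\la):=\max(\la/\rho,-\la/(1-\rho))>0$. We claim that, for large $q$,
\begin{equation}\label{K}
  C_q\,q^{\chi(\la)}\ll K_\la\ll C_q\,(q^{\chi(\la)}+q\log q).
\end{equation}
The upper bound follows from (\ref{est}). For the lower bound, note that the
passes through $\la$ alternate in direction and occur with bounded gaps. For
consecutive passes at times $i<j$, the difference $P_t(W_i)-P_t(W_j)$ is
$\la_t-\la$ for $i\le t\le j$, and $0$ otherwise. So the word of the upward
pass arises from that of the downward pass by moves $01\to10$. Each pair of
consecutive passes therefore contributes positively to $K_\la$.

If $\la>0$, pair off the passes from the left. An unpaired pass lies near time
$q$, and contributes $O(C_q)$. By Lemma~\ref{size}(1), the first pair
contributes at least $\|u100v\|$. This word arises from $W_i$ by rearranging
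boundedly many initial letters and inserting a $0$ among them. In
Lemma~\ref{size}(2), which reads $\|U\|\asymp q!\,c^q/\prod P_tQ_t$, this
change multiplies $q!$ and $\prod Q_t$ by factors of order $q$, and
$\prod P_t$ by a factor of order $1$. Hence
$\|u100v\|\asymp\|W_i\|\asymp C_qq^{\chi(\la)}$. If $\la<0$, pair off from the
right and use $u110v$. This proves (\ref{K}).

\smallskip
\emph{Proof of} (1). Suppose that intermediate levels exist, and let $\chi$ be
the largest of their exponents $\chi(\la)$. If $\chi\le1$, they all lie in
$[\rho-1,\rho]$. Then there is only one, or there are two, adjacent and of
opposite sign. In both cases their coefficients in (\ref{rel}) have a common
sign, which contradicts (\ref{K}).

So $\chi>1$, and the terms of order $C_qq^\chi$ must cancel. This requires the
extreme intermediate levels to satisfy
\[
  \la_+>0>\la_-,\qquad \la_+/\rho=-\la_-/(1-\rho),\qquad
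  \la_+-\la_-\text{ even}.
\]
Replacing the class of $q$ by that of $-q$ negates all the levels. The same
argument then gives $-\la_-/\rho=\la_+/(1-\rho)$. Hence $\rho=\frac12$ and
$\la_+-\la_-=2\la_+$. This is odd, because $q$ is odd. The contradiction
proves (1).

\smallskip
\emph{Proof of} (2). By duality we may assume $k\le w/2$. Choose $q$ with
$qk\equiv1\pmod w$. By (1), and since the mean is zero, $\la_i$ equals $1/w-1$
for one residue $i$ and $1/w$ for all the others. The map $i\mapsto i-q$
permutes the residues cyclically, so $\max h-\min h<1$. In factors of equal
length the numbers of $1$'s therefore differ by at most one. It follows that
all entries of $\vec s$ equal $l$ or $l+1$, where $l\ge2$ is the least entry.
If they are all equal, then $k=1$ and $\vec s=(w)$, as claimed.

Suppose that both values occur. If $l=2$, we contradict Brown's theorem
\cite{Br} that the motivic values with entries $2$ and $3$ are linearly
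independent. If $l\ge3$, let $r$ be the odd number among $l+2$ and $l+3$, so
that $r<2l$. Apply Lemma~\ref{merge}(2) to $W(\{\vec s\}^n)=V(\vec x)$. As
$b_r(l)\ne b_r(l+1)$, the alternating sum of the numbers
$\|V(\vec x^{\,(i)})\|$, taken over the $i$ with $x_i\ne x_{i+1}$, must vanish.
But all entries are less than $r$, so decreasing $i$ moves $1$'s to the left.
These positive numbers therefore increase strictly with $i$, and their
alternating sum is not zero. \qed

\section{Open Conjectures}

We have not proved that the list (\ref{list}) is complete on the principal
branch, even motivically. By Theorem~\ref{main} and Lemma~\ref{crit}, the
motivic statement is equivalent to the following: if $\partial_rW$ is a
motivic relation for every $r$, where $W$ is a single admissible word, then
every $\partial_rW$ vanishes as a formal combination of words. For periodic
families, Theorem~\ref{periodic} leaves open the periods that satisfy its
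condition (1) and whose weight and depth have a common factor. It would also
be of interest to extend Theorem~\ref{main} to alternating Euler sums.

\begin{thebibliography}{99}

\bibitem{BBB} J. M. Borwein, D. M. Bradley and D. J. Broadhurst,
\emph{Evaluations of $k$-fold Euler/Zagier sums: a compendium of results for
arbitrary $k$}, Electron. J. Combin. \textbf{4} (1997), no.~2, R5.

\bibitem{BBBLc} J. M. Borwein, D. M. Bradley, D. J. Broadhurst and
P. Lison\v ek, \emph{Combinatorial aspects of multiple zeta values}, Electron.
J. Combin. \textbf{5} (1998), R38.

\bibitem{BBBL} J. M. Borwein, D. M. Bradley, D. J. Broadhurst and
P. Lison\v ek, \emph{Special values of multiple polylogarithms}, Trans. Amer.
Math. Soc. \textbf{353} (2001), 907--941.

\bibitem{BB} D. Bowman and D. M. Bradley, \emph{The algebra and combinatorics
of shuffles and multiple zeta values}, J. Combin. Theory Ser. A \textbf{97}
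(2002), 43--61.

\bibitem{Br} F. Brown, \emph{Mixed Tate motives over $\Z$}, Ann. of Math.
\textbf{175} (2012), 949--976.

\bibitem{Br2} F. Brown, \emph{Depth-graded motivic multiple zeta values},
arXiv:1301.3053.

\bibitem{Ch1} S. Charlton,
\emph{$\z(\{\{2\}^m,1,\{2\}^m,3\}^n,\{2\}^m)/\pi^{4n+2m(2n+1)}$ is rational},
J. Number Theory \textbf{148} (2015), 463--477.

\bibitem{Ch2} S. Charlton, \emph{The alternating block decomposition of
iterated integrals, and cyclic insertion on multiple zeta values},
arXiv:1703.03784.

\bibitem{Cha} A. Chatzistamatiou, \emph{On integrality of $p$-adic iterated
integrals}, J. Algebra \textbf{474} (2017), 240--270.

\bibitem{DG} P. Deligne and A. B. Goncharov, \emph{Groupes fondamentaux
motiviques de Tate mixte}, Ann. Sci. \'Ecole Norm. Sup. \textbf{38} (2005),
1--56.

\bibitem{HS} M. Hirose and N. Sato, \emph{Block shuffle identities for multiple
zeta values}, arXiv:2206.03458.

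\bibitem{HS2} M. Hirose and N. Sato, \emph{The sandwiched cyclic sum formula
and iterated integrals on loops}, arXiv:2612.37419.

\bibitem{IKZ} K. Ihara, M. Kaneko and D. Zagier, \emph{Derivation and double
shuffle relations for multiple zeta values}, Compos. Math. \textbf{142} (2006),
307--338.

\bibitem{Ke} A. Keilthy, \emph{Motivic multiple zeta values and the block
filtration}, arXiv:2006.03003.

\bibitem{Ro} J. Rosen, \emph{The completed finite period map and Galois theory
of supercongruences}, arXiv:1703.04248.

\bibitem{So} I. Soud\`eres, \emph{Motivic double shuffle}, Int. J. Number
Theory \textbf{6} (2010), 339--370.

\bibitem{Za} D. Zagier, \emph{Evaluation of the multiple zeta values
$\z(2,\dots,2,3,2,\dots,2)$}, Ann. of Math. \textbf{175} (2012), 977--1000.

\end{thebibliography}

\end{document}
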